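\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem*{informal}{Informal Statement}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\mt}{\widetilde M}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}

\title{Collapsed Anosov flows via center curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barthelm\'e, Fenley and Potrie proved that the partially hyperbolic diffeomorphisms obtained by $\varphi$-transversality are strong collapsed Anosov flows, and that collapsed Anosov flows form an open and closed class. We give short proofs of both results, with no assumption of orientability or transitivity. For the first, a doubling argument shows that each orbit of the flow is followed by exactly one curve tangent to the center bundle. The collapsing map and the self orbit equivalence are read off from this correspondence, and branching foliations are not used. For the second, we slide invariant surfaces along strong leaves.
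\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Pujals \cite{BW} predicted that, on most $3$-manifolds, a transitive partially hyperbolic diffeomorphism has an iterate that moves points along the orbits of an Anosov flow. Counterexamples were found in \cite{BGP,BGHP}. Barthelm\'e, Fenley and Potrie \cite{BFP} then discovered that these examples are still governed by an Anosov flow, once one allows orbits to be permuted and to merge. They named such maps \emph{collapsed Anosov flows}. Their main result, made precise in \cite[Theorems A and C]{BFP}, is the following.

\begin{informal}
The examples of \cite{BGHP} are collapsed Anosov flows, and so is every map in the same connected component of partially hyperbolic diffeomorphisms as a collapsed Anosov flow.
\end{informal}

The purpose of this article is to give a simpler proof of both halves, stated below as Theorems \ref{t.A} and \ref{t.B}.

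The proof of the first half in \cite{BFP} begins in a finite cover, with the branching foliations of Burago and Ivanov \cite{BI}. Their center leaf space is identified with the orbit space of the flow. The foliations are then shown to be unique, and a closer study of the construction in \cite{BI} brings them back to the original manifold. Finally, the map between leaf spaces is promoted to a map of the manifold, using approximating foliations, leafwise hyperbolic metrics, quasigeodesics and two averaging procedures.

We use none of these steps. They are replaced by one statement, Proposition \ref{p.key}: \emph{two forward center rays joined by unstable arcs of bounded length coincide.} Indeed, a strip of width $1$ between center rays eventually has width at least $2$, because this is so for the flow. A strip of width $k$ can be cut into $k$ strips of width $1$, so it eventually has width at least $2k$. A strip of bounded width is therefore thinner than $1$. The same holds for its iterates, so its width is zero. This gives uniqueness of the center curve following an orbit. Since it concerns rays, it also shows that weak leaves go to center stable and center unstable surfaces.

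For the second half, \cite{BFP} relies on a uniform version of the stability theorem of Hirsch, Pugh and Shub \cite{HPS}, sketched there and developed in detail by Martinchich \cite{Mar}. We also use a graph transform, but take graphs along the strong leaves of the perturbed map. Convergence then comes from a geometric series, and there are no local sections to glue.

Several ideas below come from earlier work. Shadowing center curves by orbits, and iterating to separate two curves with the same shadow, appear in \cite[\S5]{BGHP} for geodesic flows and in \cite[\S10]{BFP} in general. The one-sided merging of center curves, which we meet in Lemma \ref{l.collapse}, is derived in \cite[\S10.2]{BFP} from the quasigeodesic structure. Fixing parametrizations by transverse discs is the usual device in the structural stability of flows. We also mention the classification of chain-transitive systems by Fenley and Potrie \cite{FP}, which goes much further in that setting and builds on \cite{BFP}. The equivalences between definitions in \cite[Theorems B and D]{BFP} are neither used nor reproved here.

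\section{Definitions and statements}\label{s.def}

Throughout, $M$ is a closed connected $3$-manifold and $\mt$ is its universal cover. The definitions are those of \cite[\S2--3]{BFP}.

\subsection{Flows and diffeomorphisms}

An Anosov flow $\phi_t$ is generated by a $C^1$ vector field $X$, and we write its splitting as $E^s_\phi\oplus\RR X\oplus E^u_\phi$. For topological Anosov flows see \cite[Definition 2.1]{BFP}; we only use that they are continuous flows without fixed points. A \emph{self orbit equivalence} is a homeomorphism of $M$ taking oriented orbits to oriented orbits. It is \emph{trivial} if it has the form $x\mapsto\phi_{t(x)}(x)$ with $t$ continuous. Two of them, $\beta_1$ and $\beta_2$, are in the same \emph{class} if $\beta_1\beta_2^{-1}$ is trivial.

A $C^1$ diffeomorphism $f$ is \emph{partially hyperbolic} if it preserves a splitting $E^s\oplus E^c\oplus E^u$ into line fields such that, for some $n\ge1$ and at every point,
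\[
\|Df^n|_{E^s}\|<\min\{1,\|Df^n|_{E^c}\|\},\qquad
\|Df^n|_{E^u}\|>\max\{1,\|Df^n|_{E^c}\|\}.
\]
Set $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. The bundles are continuous, and $E^s$ and $E^u$ are uniquely integrable \cite{HPS}. The bundle $E^c$ need not be.

\begin{defi}\label{d.caf}
A partially hyperbolic $f$ is a \emph{collapsed Anosov flow}, for a topological Anosov flow $\phi_t$ and a self orbit equivalence $\beta$, if there is a continuous $h\colon M\to M$ homotopic to the identity such that:
\begin{enumerate}
\item $h$ is differentiable along orbits, with nonzero derivative in $E^c$;
\item $f\circ h=h\circ\beta$.
\end{enumerate}
It is a \emph{strong} collapsed Anosov flow if moreover, after lifting to $\mt$, every weak stable (resp.\ weak unstable) leaf $L$ satisfies:
\begin{enumerate}[resume]
\item $h(L)$ is a properly embedded $C^1$ plane tangent to $E^{cs}$ (resp.\ $E^{cu}$);
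\item for each orbit $\gamma\subset L$, the set $h(L)\smallsetminus h(\gamma)$ has two components, and each component of $L\smallsetminus\gamma$ is mapped into the closure of exactly one of them.
\end{enumerate}
\end{defi}

\subsection{The examples}

Let $\varphi$ be a diffeomorphism of $M$. Following \cite{BGHP}, an Anosov flow is \emph{$\varphi$-transverse to itself} if $D\varphi(E^u_\phi)$ is transverse to $E^s_\phi\oplus\RR X$ and $D\varphi^{-1}(E^s_\phi)$ is transverse to $\RR X\oplus E^u_\phi$. The second assertion below is \cite[Theorem A]{BFP}.

\begin{thmintro}\label{t.A}
Let $\phi_t$ be an Anosov flow on $M$. There is $\eps>0$ such that every partially hyperbolic diffeomorphism whose bundles make angles less than $\eps$ with $E^s_\phi$, $\RR X$ and $E^u_\phi$, respectively, is a strong collapsed Anosov flow for $\phi_t$.

In particular, if the flow is $\varphi$-transverse to itself, then $f_t=\phi_t\circ\varphi\circ\phi_t$ is a strong collapsed Anosov flow for this flow whenever $t$ is large enough.
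\end{thmintro}

\subsection{Leaf spaces and deformations}\label{ss.leaf}

Call \emph{$cs$-plane} a properly embedded $C^1$ plane in $\mt$ tangent to $E^{cs}$. The lifted leaves of a branching foliation tangent to $E^{cs}$ are $cs$-planes, by \cite{BI} and Novikov's theorem. We may thus describe a center stable \emph{branching foliation} as a $\pi_1(M)$-invariant family of $cs$-planes such that:
\begin{enumerate}[label=(B\arabic*)]
\item the planes cover $\mt$;
\item no plane meets both sides of another;
\item every sequence of pointed planes of the family, with bounded base points, has a subsequence converging to a pointed plane of the family in the compact-open topology;
\item no plane can be discarded, with its translates, while keeping (B1)--(B3).
\end{enumerate}
The center unstable case is symmetric. Given one branching foliation of each kind, consider the space of triples $(L,U,x)$, where $L$ and $U$ are respective leaves and $x\in L\cap U$, with the pointed compact-open topology. The \emph{center leaf space} is the quotient obtained by letting $x$ vary in a component of $L\cap U$.

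A partially hyperbolic $f$ is a \emph{leaf space collapsed Anosov flow} if it preserves two such branching foliations whose center leaf space is $\pi_1(M)$-equivariantly homeomorphic to the orbit space of a lifted topological Anosov flow. The next statement is \cite[Theorem C]{BFP}.

\begin{thmintro}\label{t.B}
Among partially hyperbolic diffeomorphisms of $M$, with the $C^1$ topology, the following sets are open and closed:
\begin{enumerate}
\item the collapsed Anosov flows for a given flow and a given class of self orbit equivalences;
\item the leaf space collapsed Anosov flows.
\end{enumerate}
\end{thmintro}

\subsection{Organization of the paper}

In \S\ref{s.local} we fix the local picture. The doubling argument is in \S\ref{s.key}, and Theorem \ref{t.A} is deduced in \S\ref{s.A}. Theorem \ref{t.B} is proved in \S\ref{s.B}, which depends only on \S\ref{s.local}.

\section{Center curves and plaques}\label{s.local}

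We work in $\mt$, where all bundles can be oriented, and keep the same names for lifted objects.

Fix a continuous splitting of $TM$ into three line fields. It will be that of the flow in \S\ref{s.key}--\ref{s.A}, and that of a given diffeomorphism in \S\ref{s.B}. Choose a smooth metric making the lines almost orthogonal, and a smooth plane field $N$ almost orthogonal to the center line. Then multiply the metric by a large constant. Every ball of radius $100$ now has coordinates $(x^s,x^c,x^u)$ in which the lines are almost parallel to the axes, the metric is almost Euclidean and $N$ is almost constant, the last two in the $C^3$ sense. ``Almost'' may be taken to mean an error below $10^{-3}$.

We only consider diffeomorphisms whose bundles are close enough to the fixed ones for this picture to hold for them too. The picture does not depend on the size of their derivatives.

A \emph{center curve} is a $C^1$ immersed line tangent to $E^c$, of infinite length in both directions. By Peano's theorem every center arc extends to one. For a unit speed center curve $c$, let
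\[
\Psi_c(s,u)=\text{the point at signed distance $u$ from $c(s)$ along its unstable leaf.}
\]
We use the following basic fact \cite[Proposition 3.1]{BI}, see also \cite[Theorem 6.1]{HPS}: \emph{the map $\Psi_c$ is locally a homeomorphism onto a $C^1$ surface tangent to $E^{cu}$.} We write $W^u(c)$ for this immersed surface, and $W^s(c)$ for its stable counterpart. Points and neighborhoods in an immersed surface are always taken in its domain.

Let $S$ be an immersed surface almost parallel to the $(x^s,x^c)$-plane. Its \emph{plaque} at $p$ is the piece through $p$ that is a graph over the disc of radius $5$ centered at the projection of $p$. It exists, even with radius $6$, if $S$ is complete, or if $S=W^s(c)$ and $p$ is at stable distance at most $10$ from $c$. We record four elementary properties, which also hold with $s$ and $u$ exchanged.

\begin{enumerate}[label=(P\arabic*)]
\item If $d(y,p)\le1$, the unstable arc of radius $2$ about $y$ meets the plaque at $p$ exactly once, within unstable distance $2d(y,p)$ of $y$. The intersection point varies continuously. We say that it is obtained by \emph{sliding} $y$.

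\item A center stable and a center unstable plaque, at points within distance $1$, meet in a single center arc.

\item Let $D(x)=\exp_x\{v\in N_x:\|v\|<1\}$. Along a regular $C^1$ arc $a$ in a chart, almost parallel to the $x^c$-axis, the discs $D(a(s))$ form a $C^1$ foliation uniformly transverse to $E^c$, by the inverse function theorem. So a center arc running along $a$ within distance $1/4$ has a regular $C^1$ parametrization $e$ with $e(s)\in D(a(s))$.

\item If $S$ is a properly embedded plane, it separates $\mt$, and a curve almost parallel to the $x^u$-axis always crosses it in the same direction. Such a curve therefore meets $S$ at most once. In particular $S\cap B(p,4)$ lies in the plaque at $p$.
\end{enumerate}

\section{Center rays at bounded distance}\label{s.key}

In this section and the next, $\phi_t$ is an Anosov flow and $f$ is a partially hyperbolic diffeomorphism whose bundles are within angle $\eps$ of those of the flow. We decrease $\eps$ finitely many times, in a way that depends only on the flow. Center curves are oriented by $X$.

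Recall that the lifted weak leaves of the flow are properly embedded planes, that lifted orbits are properly embedded lines, and that inside a lifted weak leaf each orbit meets each strong leaf exactly once \cite{Bar,Fen}.

\subsection{Center curves as graphs}

Let $c$ be a unit speed center curve. In the coordinates $(s,u)$ of $W^u(c)$, a center arc is transverse to the vertical lines. It is thus the graph of a continuous function $u=b(s)$, traversed in the direction of increasing $s$. We call $b$ a \emph{solution over $c$}.

On a compact part of $W^u(c)$, a center arc of unit length increases $s$ by a definite amount. So a bounded solution on a bounded interval has finite length and extends to the endpoints. This has two consequences.

\begin{enumerate}[label=(S\arabic*)]
\item \emph{If $a\le b$ are solutions on $[s_0,\infty)$, each value in $[a(s_0),b(s_0)]$ is the initial value of a solution on $[s_0,\infty)$ lying between $a$ and $b$.} Indeed, follow any solution given by Peano's theorem, and if it reaches $a$ or $b$, continue along that one.

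\item \emph{A bounded solution $a$ on $[s_0,\infty)$ defines a center ray $e$ of infinite length. If $b$ is another solution on $[s_0,\infty)$, then $b-a$, as a function of arclength along $e$, is a solution over $e$.} The second claim is additivity of length along unstable leaves. For the first, if $e$ had finite length, then $c([s_0,\infty))$ would be the graph of the bounded solution $-a$ over a bounded interval, and would have finite length.
\end{enumerate}

\subsection{The doubling argument}

We first transfer the expansion of the flow to $f$, at one fixed scale.

\begin{lemma}\label{l.double}
There is $T>0$ such that, if $\eps$ is small enough, every solution $b\ge0$ on $[0,\infty)$ with $b(0)\ge1$ satisfies $b\ge2$ on $[T,\infty)$.
\end{lemma}

\begin{proof}
Given a point of $\mt$, define $\Psi$ as above from its orbit and the strong unstable foliation of the flow. This is a homeomorphism onto a weak unstable leaf. The orbit of $\Psi(0,1)$ is the graph of a function $w>0$, which measures the length of the images of a unit unstable arc under the flow. Choose $T$, depending only on the flow, such that $w\ge3$ on $[T,\infty)$.

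It suffices to prove that $b\ge2$ on $[T,2T]$, since we can then start again at $T,2T,\dots$ By (S1), applied to $0\le b$, we may assume $b(0)=1$.

Suppose this fails for solutions $b_n$ over center curves $c_n$ of diffeomorphisms with $\eps_n\to0$. After deck transformations and extraction, $c_n(0)$ converges and the orientations of the unstable bundles agree. The fields $X$ and $E^u_\phi$ are uniquely integrable, so by Arzel\`a--Ascoli, center arcs and unstable arcs of bounded length converge to the corresponding arcs of the flow. In particular $\Psi_{c_n}$ converges to a map $\Psi$ as above, uniformly on compact sets.

Fix $R>\max_{[0,2T]}w$, and follow the graph of $b_n$ until it reaches $s=2T$ or $u=R$. The resulting center arcs stay in a compact subset of $\mt$, and their initial points tend to $\Psi(0,1)$. The orbit of that point leaves every compact set, so the arcs have bounded length and accumulate only on this orbit. As $\Psi$ is injective, our pieces of graph accumulate only on the graph of $w$. For large $n$ they therefore do not reach $u=R$, and $b_n\to w$ uniformly on $[0,2T]$. This contradicts $w\ge3$ on $[T,2T]$.
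\end{proof}

\begin{prop}\label{p.key}
Every bounded solution on $[0,\infty)$ is identically zero.
\end{prop}

\begin{proof}
Suppose that $b$ is bounded and not zero. Orient $E^u$ so that $b$ is positive somewhere. Center curves are tangent where they meet, so $\max(b,0)$ is a solution, and we may assume $b\ge0$. Even iterates of $f$ preserve the orientations of all bundles on $\mt$, and take bounded solutions on forward rays to bounded solutions on forward rays. Applying a large one, we may assume that $b\ge1$ somewhere.

Let $k\ge1$ be the largest integer such that $b(s_0)\ge k$ for some $s_0$. Using (S1) repeatedly, choose solutions
\[
0=a_0\le a_1\le\dots\le a_k\le b\quad\text{on }[s_0,\infty),\qquad a_j(s_0)=j.
\]
By (S2) and Lemma \ref{l.double}, each difference $a_j-a_{j-1}$ is at least $2$ for all large $s$. Adding up gives $b(s)\ge2k$ for large $s$, against the choice of $k$.
\end{proof}

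The same argument, for $f^{-1}$ and the reversed flow, shows that bounded solutions in $W^s(c)$ on $(-\infty,0]$ are zero.

\begin{cor}\label{c.rays}
Let $c$ and $e$ be center curves, with any orientation preserving parametrizations by $\RR$.
\begin{enumerate}
\item If $d(c(t),e(t))\le1$ for all $t\ge0$, then $e(t)$ lies in the plaque of $W^s(c)$ at $c(t)$ for all $t\ge0$.
\item If $d(c(t),e(t))\le1$ for all $t\in\RR$, then $c$ and $e$ are the same curve.
\end{enumerate}
\end{cor}

\begin{proof}
For $t\ge0$, slide $e(t)$ onto the plaque of $W^s(c)$ at $c(t)$. The resulting points trace a transverse intersection of $W^u(e)$ with $W^s(c)$, which is tangent to $E^c$. They thus form a solution over a forward ray of $e$, bounded by $2$. It vanishes by Proposition \ref{p.key}, which proves (i).

In case (ii), by (i) and its symmetric version, every $e(t)$ lies in the plaques of both $W^s(c)$ and $W^u(c)$ at $c(t)$. By (P2) these meet only along $c$.
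\end{proof}

\section{The examples. Proof of Theorem \ref{t.A}}\label{s.A}

Fix $0<\rho<1/10$ such that points $x,y$ of the same lifted weak stable leaf satisfy
\begin{equation}\label{e.rho}
d(x,y)\le\rho\quad\Longrightarrow\quad d(\phi_tx,\phi_ty)\le1/10\ \text{ for all }t\ge0,
\end{equation}
and symmetrically for weak unstable leaves. This is possible because, by (P4), such points lie in one plaque.

We use two classical properties of Anosov flows. Both hold for every small enough $\delta>0$.
\begin{itemize}
\item \emph{Shadowing and expansivity} \cite[Chapter 18]{KH}. A complete $C^1$ curve in $\mt$ making a small enough angle with $X$ lies within distance $\delta$ of a unique orbit.
\item \emph{Topological stability} \cite{KM}, see also \cite[Theorem 5.5]{BGHP}. If a smooth vector field $Y$ is $C^0$-close enough to $X$, then some continuous map of $M$, $\delta$-close to the identity, sends orbits of $Y$ into orbits of $X$.
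\end{itemize}
Fix such a $\delta<\rho/100$, and then take $\eps$ small.

\subsection{The collapsing map and the self orbit equivalence}

By (P2) and (P4), applied to the weak leaves, a lifted orbit $\gamma$ passes only once through each ball of radius $4$ centered on it. So the discs $D(x)$, $x\in\gamma$, are disjoint. By (P3), a center curve within distance $1/4$ of $\gamma$ crosses each of them exactly once.

\begin{lemma}\label{l.bij}
Each lifted orbit $\gamma$ has exactly one center curve $c_\gamma$ in its $1/4$-neighborhood. This curve lies within distance $\delta$ of $\gamma$, and $\gamma\mapsto c_\gamma$ is a bijection onto the set of all center curves.
\end{lemma}

\begin{proof}
Take a vector field spanning $E^c$ and close to $X$, and approximate it uniformly by smooth fields $Y_n$. The maps given by topological stability are homotopic to the identity, so they and their lifts are onto. Hence, given $x\in\gamma$, some orbit of $Y_n$ starts within $\delta$ of $x$ and stays within $\delta$ of $\gamma$. A limit of these orbits is a center curve within $\delta$ of $\gamma$.

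Two center curves in the $1/4$-neighborhood of $\gamma$, parametrized by the discs $D(\phi_tx)$, coincide by Corollary \ref{c.rays}(ii). The last assertion is shadowing and expansivity.
\end{proof}

For $x\in\gamma$, define
\[
h(x)=c_\gamma\cap D(x).
\]
Then $d(h(x),x)\le2\delta$, and by (P3) the map $h$ is a $C^1$ diffeomorphism from $\gamma$ onto $c_\gamma$. This is condition (i) of Definition \ref{d.caf}.

\begin{lemma}
The map $h$ descends to a continuous map of $M$ homotopic to the identity, and $f\circ h=h\circ\beta$ for a self orbit equivalence $\beta$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the space of positively oriented unit speed center curves $\RR\to\mt$, with the compact-open topology. For $x\in\gamma$, let $\Gamma(x)\in\Sigma$ be $c_\gamma$ with origin at $h(x)$. By Lemma \ref{l.bij}, $\Gamma\colon\mt\to\Sigma$ is a bijection commuting with deck transformations.

If $x_n\to x$, the sequence $\Gamma(x_n)$ is precompact. Any limit is a center curve within $\delta$ of the orbit of $x$, with origin in $D(x)$, so it equals $\Gamma(x)$. Thus $\Gamma$ is continuous. It is proper because $d(h(x),x)\le2\delta$, so it is a homeomorphism. In particular $h$ is continuous and descends to a map of $M$ close to the identity.

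Applying $f$ and reparametrizing by positive arclength, with the image of the origin as origin, defines a homeomorphism $f_*$ of $\Sigma$. Put
\[
\beta=\Gamma^{-1}\circ f_*\circ\Gamma.
\]
This homeomorphism takes orbits to orbits and descends to a homeomorphism of $M$. Evaluating at the origin gives $h\circ\beta=f\circ h$.

It remains to see that $f$ preserves the orientation of $E^c$. Take $x\in\gamma$, and $y$ at distance $\rho$ from $x$ on its local strong stable leaf for the flow. By \eqref{e.rho} and Corollary \ref{c.rays}(i), the ray $h(\phi_ty)$, $t\ge0$, is a bounded solution in $W^s(c_\gamma)$ over a forward ray. It is not zero, since $\delta<\rho/100$. If $f$ reversed $E^c$, its image would be a nonzero bounded solution in $W^s(f(c_\gamma))$ over a backward ray. The symmetric form of Proposition \ref{p.key} excludes this.
\end{proof}

\subsection{The images of weak leaves}

Let $L$ be a lifted weak stable leaf. Weak unstable leaves are treated symmetrically.

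\begin{lemma}
The set $h(L)$ is a properly embedded $C^1$ plane tangent to $E^{cs}$.
\end{lemma}

\begin{proof}
Let $x\in\gamma\subset L$, and let $P$ be the plaque of $W^s(c_\gamma)$ at $h(x)$. For $y\in L\cap B(x,\rho)$, \eqref{e.rho} allows us to apply Corollary \ref{c.rays}(i) to the curves $h(\phi_tx)$ and $h(\phi_ty)$. Therefore $h(y)\in P$.

Near $x$, both $L$ and $P$ are graphs over the $(x^s,x^c)$-plane. Read in that plane, $h$ is defined on the disc of radius $\rho/2$ about $x$ and moves points by at most $3\delta$. By Brouwer's theorem its image contains the concentric disc of radius $\rho/3$. Points of $L$ outside $B(x,\rho)$ are not mapped into $B(x,\rho/4)$. Hence
\[
h(L)\cap B(x,\rho/4)=P\cap B(x,\rho/4).
\]
So $h(L)$ is an embedded $C^1$ surface tangent to $E^{cs}$. It is closed because $L$ is closed and $h$ is proper. Finally, by this equality, (P1) and (P4), the unstable arc of radius $\rho/10$ about a point of either $L$ or $h(L)$ meets the other surface exactly once. Sliding is thus a homeomorphism from the plane $L$ to $h(L)$.
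\end{proof}

\begin{lemma}\label{l.collapse}
Condition {\upshape(iv)} of Definition \ref{d.caf} holds.
\end{lemma}

\begin{proof}
Let $\gamma\subset L$ be an orbit. The properly embedded line $c_\gamma$ cuts the plane $h(L)$ into two components, and is the boundary of each.

We claim that if $y\in L$ and $h(y)\in c_\gamma$, then $h(\phi_ty)\in c_\gamma$ for all $t\ge0$. Write $h(y)=h(x)$ with $x\in\gamma$, so that $d(x,y)\le4\delta$. The rays $h(\phi_tx)$, $t\le0$, and $h(\phi_ty)$, $t\ge0$, join to form a center curve. By \eqref{e.rho} it lies in the $1/4$-neighborhood of $\gamma$, so it is $c_\gamma$. This proves the claim.

Let $A$ be a component of $L\smallsetminus\gamma$, and consider the open set $A_0=A\smallsetminus h^{-1}(c_\gamma)$. It meets each orbit in $A$ in an interval, by the claim. That interval is nonempty because distinct orbits have distinct center curves. A partition of $A_0$ into two open sets would therefore give one of $A$, by saturating under the flow. So $A_0$ is connected, and $h(A_0)$ lies in one component of $h(L)\smallsetminus c_\gamma$. Then $h(A)$ lies in the closure of this component, and not in the closure of the other.
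\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
The lemmas above prove the first assertion. For the second, we need that $f_t$ is partially hyperbolic for large $t$, with bundles tending to those of the flow. This is \cite[Proposition 2.4 and Remark 2.6]{BGHP}, whose argument we recall.

Fix $\alpha>0$, and let $v$ make an angle at least $\alpha$ with $E^s_\phi\oplus\RR X$. For large $t$, the vector $D\phi_t(v)$ is almost in $E^u_\phi$. Its image under $D\varphi$ is then uniformly transverse to $E^s_\phi\oplus\RR X$. So $Df_t(v)$ is much longer than $v$, and makes an angle less than $\alpha$ with $E^u_\phi$. The symmetric statement holds for $f_t^{-1}$. By the cone criterion $f_t$ is partially hyperbolic, and $E^u$, $E^{cs}$, $E^s$, $E^{cu}$ are within $\alpha$ of the corresponding bundles of the flow. Hence $E^c$ tends to $\RR X$ as well.
\end{proof}

\section{Deformations. Proof of Theorem \ref{t.B}}\label{s.B}

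Let $f_0$ be any partially hyperbolic diffeomorphism. It suffices to find a $C^1$-neighborhood $\cU$ of $f_0$ such that, whenever some $f\in\cU$ belongs to one of the sets in Theorem \ref{t.B}, so does every $g\in\cU$.

Apply \S\ref{s.local} to the splitting of $f_0$. By the usual adapted metric construction, we may assume that all maps in $\cU$ contract their stable bundle, and their inverses contract the unstable bundle, by a factor at most $\lambda<1$. We write $o(1)$ for any bound that tends to zero as $\cU$ shrinks, uniformly in $f,g\in\cU$ and in all curves, surfaces and points involved. Take lifts of $f$ and $g$ close to a fixed lift of $f_0$. They are $o(1)$-close, as are their inverses, and $g^{-n}f^n$ commutes with deck transformations. All constructions below are therefore $\pi_1(M)$-equivariant.

\subsection{Sliding surfaces}

We continue a center stable surface $S$ of $f$ to the limit of the surfaces $g^{-n}f^n(S)$. There are two cases:
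\begin{itemize}
\item $S$ is a $cs$-plane of $f$, and we set $S^\circ=S$;
\item $S=W^s(c)$ for a center curve $c$ of $f$, and $S^\circ$ is the strip of points at stable distance less than $10$ from $c$.
\end{itemize}
In both, $fS$ is a surface of the same kind. For $p\in S^\circ$, slide $g(p)$ along the unstable leaf \emph{of $g$} onto the plaque of $fS$ at $f(p)$, and call the result $\sigma(p)$. It is $o(1)$-close to $f(p)$. In the second case its stable distance to $f(c)$ is at most $10\lambda+o(1)<10$, because stable arcs of bounded length vary continuously with the point and the diffeomorphism. So we have continuous maps $\sigma\colon S^\circ\to(fS)^\circ$, which can be composed.

Sliding can be undone. Let $r\in fS$, with $r$ being $o(1)$-close to $f(c)$ in the second case. Then
\begin{equation}\label{e.onto}
r=\sigma(p),\quad\text{where $p$ is obtained by sliding $g^{-1}(r)$ onto $S$ near $f^{-1}(r)$.}
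\end{equation}

\begin{lemma}\label{l.slide}
The maps $\theta_n=g^{-n}\circ\sigma^n\colon S^\circ\to\mt$ converge to a map $\theta_S$, uniformly in the point and in $S$. Moreover:
\begin{enumerate}
\item $\theta_S$ moves points by $o(1)$ along unstable leaves of $g$, and $\theta_S(p)$ depends continuously on the pointed surface $(S,p)$;
\item $g\circ\theta_S=\theta_{fS}\circ\sigma$;
\item if $p\in S$ in the first case, or $p\in c$ in the second, then $\theta_S$ maps a neighborhood of $p$ homeomorphically onto a $C^1$ plaque at $\theta_S(p)$ tangent to $E^{cs}_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points $\sigma^{n+1}(p)$ and $g(\sigma^n(p))$ are joined by an unstable arc of $g$ of length $o(1)$. So $\theta_{n+1}(p)$ and $\theta_n(p)$ are joined by one of length $\lambda^{n+1}o(1)$. Summing gives uniform convergence and (i), since each $\theta_n(p)$ is continuous in $(S,p)$. Item (ii) is the limit of $g\circ\theta_{n+1}=\theta_n\circ\sigma$.

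For (iii), let $Q\subset S^\circ$ be the graph of radius $6$ at $p$. Its points lie on distinct local unstable arcs of $g$, so $\theta_n$ and $\theta_S$ are injective on $Q$. By invariance of domain, $\theta_n(Q)$ is an open piece of the $C^1$ surface $g^{-n}f^n(S)$. This surface is tangent to $Dg^{-n}(E^{cs}_f)$, which converges uniformly to $E^{cs}_g$ because $E^{cs}_f$ is transverse to $E^u_g$. For large $n$, then, $\theta_n(Q)$ is almost parallel to the $(x^s,x^c)$-plane, meets each local unstable arc at most once, and has its boundary $o(1)$-close to that of $Q$. It is therefore a graph over the disc of radius $11/2$. These graphs converge uniformly, and so do their derivatives. The limit is a $C^1$ graph tangent to $E^{cs}_g$.
\end{proof}

We write $\widehat S$ for the image of $\theta_S$. Using $f^{-1}$, $g^{-1}$ and the stable leaves of $g$, we define $\theta_U$ and $\widehat U$ for center unstable surfaces in the same way.

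\subsection{Collapsed Anosov flows}

Let $c$ be a unit speed center curve of $f$, run in either direction, and put $S=W^s(c)$ and $U=W^u(c)$. By (P2), the plaques of $\widehat S$ and $\widehat U$ at $\theta_S(c(s))$ and $\theta_U(c(s))$ meet in a center arc of $g$. Let $\hat c(s)$ be its intersection with $D(c(s))$. By (P3), $\hat c$ is a regular $C^1$ curve tangent to $E^c_g$, with $d(\hat c(s),c(s))=o(1)$. The assignment $c\mapsto\hat c$ is continuous and commutes with translations of the parameter.

\begin{lemma}\label{l.equiv}
Let $e$ be the unit speed reparametrization of $f\circ c$ with $e(0)=f(c(0))$. Then $g(\hat c(0))=\hat e(\tau)$, where $\tau=o(1)$ depends continuously on $c$.
\end{lemma}

\begin{proof}
Write $\hat c(0)=\theta_S(p)=\theta_U(r)$, with $p$ and $r$ being $o(1)$-close to $c(0)$. By Lemma \ref{l.slide}(ii), $g(\hat c(0))=\theta_{fS}(\sigma(p))$. The center unstable version of \eqref{e.onto} gives $r=\sigma(q)$, with $q\in fU$ being $o(1)$-close to $e(0)$. The center unstable version of Lemma \ref{l.slide}(ii) then gives $g(\hat c(0))=\theta_{fU}(q)$. So $g(\hat c(0))$ lies in the plaques of both $\widehat{fS}$ and $\widehat{fU}$ near $e(0)$, and hence on $\hat e$. Its parameter is the unique small $\tau$ with $g(\hat c(0))\in D(e(\tau))$, which varies continuously.
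\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}{\upshape(i)}]
Let $f$ be a collapsed Anosov flow with data $\phi_t,h,\beta$. Lift them so that $h$ commutes with deck transformations and $f\circ h=h\circ\beta$.

In a chart, the $x^c$-coordinate of $t\mapsto h(\phi_tx)$ has nonvanishing derivative, so it is strictly monotone. As a graph over that coordinate, the curve has its derivative prescribed by $E^c_f$. Such graphs are $C^1$, and converge in $C^1$ whenever they converge uniformly. We may thus write
\[
h(\phi_tx)=c_x(\ell(x,t)),\qquad \ell(x,0)=0,
\]
where $c_x$ has unit speed, $\ell$ is continuous, and $\ell(x,\cdot)$ is differentiable with positive derivative. By compactness $\ell(x,1)$ is bounded away from zero. So $c_x$ is a complete center curve, and it depends continuously on $x$.

Set $\hat h(x)=\hat c_x(0)$. This map is continuous and $o(1)$-close to $h$, so it descends to a map homotopic to the identity. Since $\hat h(\phi_tx)=\hat c_x(\ell(x,t))$, it satisfies condition (i) of Definition \ref{d.caf} for $g$.

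For $c=c_x$, the curve $e$ of Lemma \ref{l.equiv} is $c_{\beta(x)}$. Hence $g(\hat h(x))=\hat c_{\beta(x)}(\tau(x))$ with $\tau$ continuous. Define
\[
\hat\beta(x)=\phi_{t(x)}(\beta(x)),\qquad\text{where }\ \ell(\beta(x),t(x))=\tau(x).
\]
Then $t$ is a continuous function on $M$, and $g\circ\hat h=\hat h\circ\hat\beta$. Along an orbit $\gamma$, the map $\hat\beta$ is locally injective because $g\circ\hat h$ is, and it differs from $\beta$ by a bounded time. In the time coordinates of $\gamma$ and $\beta(\gamma)$ it is therefore an increasing homeomorphism of $\RR$. So $\hat\beta$ descends to a continuous bijection of $M$ taking oriented orbits to oriented orbits. It is a self orbit equivalence in the class of $\beta$.
\end{proof}

\subsection{Leaf space collapsed Anosov flows}

\begin{lemma}\label{l.planes}
The map $L\mapsto\widehat L$ is a bijection from the $cs$-planes of $f$ to those of $g$, and $g\widehat L=\widehat{fL}$. Its inverse is the same construction with $f$ and $g$ exchanged. It takes branching foliations to branching foliations.
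\end{lemma}

\begin{proof}
The map $\theta_L$ is injective by (P4), and proper because it moves points by $o(1)$. So $\widehat L$ is a $cs$-plane of $g$. By \eqref{e.onto}, $\sigma(L)=fL$. Hence $g\widehat L=\widehat{fL}$ and $\theta_n(L)=g^{-n}f^n(L)$.

Let $L_1$ be the plane of $f$ obtained from $\widehat L$ by the reverse construction. For all $n\ge0$, both $f^nL$ and $f^nL_1$ are at Hausdorff distance $o(1)$ from $g^n\widehat L$. By (P1) and (P4), the unstable leaf of $f$ through $p\in L$ meets $L_1$ in a single point $q$, and the unstable distance from $f^n(p)$ to $f^n(q)$ is at most $2$ for every $n$. Thus $p=q$. This gives $L\subset L_1$, and the other inclusion is proved in the same way.

Let $\cW$ be a family of $cs$-planes of $f$ satisfying (B1)--(B3). Its image satisfies (B3) by Lemma \ref{l.slide}(i). If $\widehat L$ met both sides of $\widehat K$, then by uniform convergence $g^{-n}f^n(L)$ would meet both sides of $g^{-n}f^n(K)$ for large $n$. So $L$ would meet both sides of $K$, and this proves (B2).

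For (B1), let $y\in\mt$ and choose $L_n\in\cW$ containing $f^{-n}g^n(y)$. Then $y=\theta_n(p_n)$ for some $p_n\in L_n$ which is $o(1)$-close to $y$. A subsequence of $(L_n,p_n)$ converges to some $(L,p)$ with $L\in\cW$, and Lemma \ref{l.slide} gives $y=\theta_L(p)$.

The inverse bijection preserves (B1)--(B3) too, so (B4) is preserved as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}{\upshape(ii)}]
By Lemma \ref{l.planes} and its symmetric version, a pair of $f$-invariant branching foliations gives a pair of $g$-invariant ones. To a triple $(L,U,x)$ as in \S\ref{ss.leaf}, associate $(\widehat L,\widehat U,\hat x)$, where $\hat x$ is the point of $\widehat L\cap\widehat U\cap D(x)$. By (P2)--(P4) this point is unique, is $o(1)$-close to $x$, and depends continuously on the triple. We obtain a continuous $\pi_1(M)$-equivariant map between the center leaf spaces.

Composing with the reverse construction sends $(L,U,x)$ to $(L,U,y)$ with $d(x,y)=o(1)$. By (P2) and (P4), $x$ and $y$ lie in the same component of $L\cap U$. The same holds for the composition in the other order. So the two center leaf spaces are equivariantly homeomorphic, and if $f$ is a leaf space collapsed Anosov flow, then $g$ is one for the same flow.
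\end{proof}

\begin{thebibliography}{BGHP}

\bibitem[Bar]{Bar} T. Barbot, \emph{Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 247--270.

\bibitem[BFP]{BFP} T. Barthelm\'e, S. R. Fenley and R. Potrie, \emph{Collapsed Anosov flows and self orbit equivalences}, Comment. Math. Helv. \textbf{98} (2023), 771--875.

\bibitem[BGHP]{BGHP} C. Bonatti, A. Gogolev, A. Hammerlindl and R. Potrie, \emph{Anomalous partially hyperbolic diffeomorphisms III: abundance and incoherence}, Geom. Topol. \textbf{24} (2020), 1751--1790.

\bibitem[BGP]{BGP} C. Bonatti, A. Gogolev and R. Potrie, \emph{Anomalous partially hyperbolic diffeomorphisms II: stably ergodic examples}, Invent. Math. \textbf{206} (2016), 801--836.

\bibitem[BW]{BW} C. Bonatti and A. Wilkinson, \emph{Transitive partially hyperbolic diffeomorphisms on 3-manifolds}, Topology \textbf{44} (2005), 475--508.

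\bibitem[BI]{BI} D. Burago and S. Ivanov, \emph{Partially hyperbolic diffeomorphisms of 3-manifolds with abelian fundamental groups}, J. Mod. Dyn. \textbf{2} (2008), 541--580.

\bibitem[Fen]{Fen} S. R. Fenley, \emph{Anosov flows in 3-manifolds}, Ann. of Math. \textbf{139} (1994), 79--115.

\bibitem[FP]{FP} S. R. Fenley and R. Potrie, \emph{Partially hyperbolic diffeomorphisms, ergodicity, and transverse foliations in dimension 3}, arXiv:2510.15176.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[KM]{KM} K. Kato and A. Morimoto, \emph{Topological stability of Anosov flows and their centralizers}, Topology \textbf{12} (1973), 255--273.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[Mar]{Mar} S. Martinchich, \emph{Global stability of discretized Anosov flows}, arXiv:2204.03825.

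\end{thebibliography}

\end{document}
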